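\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{{\rm i}}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{{\bf Cantor families of periodic solutions for completely resonant wave equations via the Contraction Mapping Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
We give a short, self-contained proof of the theorem of Berti and Bolle on small periodic solutions of completely resonant wave equations, with frequencies in a Cantor set of asymptotically full measure. The Nash-Moser scheme is replaced by one contraction in a fixed Banach space. After a scalar multiple of the unknown is subtracted, the nonlinearity gains regularity on the Fourier modes which carry the small divisors. This is seen by differentiating it once in time, and the gain exceeds the loss caused by the divisors. We also give an elementary proof of the non-degeneracy required in the cubic case.
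\\[2mm]
AMS subject classification: 35L05, 35B10, 37K50.

\section{Introduction and main result}

The subject of this paper is the {\it completely resonant} wave equation
\begin{equation}\label{eq:main}
\begin{cases} u_{tt}-u_{xx}+f(x,u)=0\\ u(t,0)=u(t,\pi)=0\end{cases}
\end{equation}
under the assumption
\begin{itemize}
\item[{\bf (H)}] $f(x,u)=\sum_{k\ge p}a_k(x)u^k$, with $p\ge2$, $a_k\in H^1((0,\pi),\R)$ and $\sum_k\|a_k\|_{H^1}\rho^k<\infty$ for some $\rho>0$.
\end{itemize}
Berti and Bolle \cite{BB} constructed small $2\pi/\om$-periodic solutions of (\ref{eq:main}) for a set of frequencies $\om$ with full density on one side of $\om=1$. Our purpose is to prove their theorem by elementary means.

The linear part of (\ref{eq:main}) multiplies $e^{\ii l\om t}\sin(jx)$ by $j^2-\om^2l^2$. This creates two obstacles:
\begin{itemize}
\item[($i$)] for almost every $\om$ these numbers come arbitrarily close to zero ({\it small divisors});
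\item[($ii$)] at $\om=1$ they vanish whenever $j=|l|$, so that the bifurcation equation has {\it infinitely many} unknowns.
\end{itemize}

Obstacle ($i$) is absent for certain frequencies, which form a null set. These are treated in \cite{LS}, \cite{BP}, \cite{BB0}, \cite{BB1} and, recently, in \cite{Fi}. Sets of positive measure were reached by Bourgain \cite{B99} for periodic boundary conditions, with the method of Craig and Wayne \cite{CW}, and by Gentile, Mastropietro and Procesi \cite{GMP} for odd analytic $f(u)$, by resumming Lindstedt series. The proof in \cite{BB}, which needs neither oddness nor smoothness in $x$, combines a finite dimensional reduction, a Nash-Moser iteration, the inversion of the linearized operators through Sturm-Liouville theory, and a smooth extension in the parameters. The later papers \cite{BaB}, \cite{BBk}, \cite{BBv} cover more nonlinearities and also rest on a Nash-Moser scheme.

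In other small divisor problems such schemes have been avoided. Herman \cite{He} did so for circle maps by taking the Schwarzian derivative of the equation. Delort \cite{De} did so for periodic solutions of Schr\"odinger equations (see \cite{CLG} for beam equations), and Alazard and Shao \cite{AS}, \cite{AS2} for quasi-periodic problems. In \cite{De}, \cite{CLG}, \cite{AS}, \cite{AS2} paradifferential calculus produces a smoothing remainder which absorbs the loss of derivatives. We follow the same principle, but for (\ref{eq:main}) the chain rule is enough to produce the smoothing.
\\[1mm]
\indent
To state the result, let $\Omega:=\T\times(0,\pi)$, $\T:=\R/2\pi\Z$, and let $\la\,\cdot\,\ra$ be the mean value of a function on its domain. As in \cite{BB}, $X_{\s,s}$ is the space of real functions $u=\sum_{l\in\Z}e^{\ii lt}u_l(x)$ with $u_l\in H^1_0(0,\pi)$ and
$$
\|u\|_{\s,s}^2:=\sum_{l}e^{2\s|l|}(|l|^{2s}+1)\|u_l\|_{H^1}^2<\infty .
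$$
A {\it site} is a pair $(l,j)$ with $l\in\Z$, $j\ge1$. The {\it multiplier} with symbol $m_{lj}$ is the operator which multiplies $e^{\ii lt}\sin(jx)$ by $m_{lj}$. We write $\Pi_V$, $\Pi_W$ for the projectors on the sites $j=|l|$, $j\ne|l|$ respectively, and $L^{-1}$ for the multiplier with symbol $(l^2-j^2)^{-1}$ if $j\neq|l|$, and $0$ if $j=|l|$. Set
$$
E:=\{\eta\in H^1(\T,\R)\ |\ \la\eta\ra=0\},\qquad
({\cal H}_n\eta)(t,x):=\eta(nt+nx)-\eta(nt-nx).
$$
Then $V:={\cal H}_1E$ is the space of finite energy solutions of the linear equation, and $V_n:={\cal H}_nE$ consists of those of period $2\pi/n$. On $V$ we use the scalar product $(v,h):=\la v_th_t+v_xh_x\ra$.

The frequency will be tied to the amplitude $\delta$ by $\om=\om(\delta):=\sqrt{1+2\e}$. We treat two cases together, each with its own $\e$ and its own functional $\Phi$ on $V$.
\begin{itemize}
\item {\sc Case 1}: $f$ satisfies (H), $s^*\in\{-1,1\}$, and
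$$
\e:=s^*\delta^{p-1},\qquad \Phi(v):=\frac12(v,v)-\frac{s^*}{p+1}\la a_pv^{p+1}\ra .
$$
\item {\sc Case 2}: $f=a_2u^2+\sum_{k\ge4}a_k(x)u^k$ satisfies (H), $a_2\ne0$ is constant, and
$$
\e:=-\delta^2,\qquad \Phi(v):=\frac12(v,v)+\frac{a_2^2}{2}\la v^2L^{-1}v^2\ra .
$$
\end{itemize}
A non-zero critical point of a functional invariant under time translations is called {\it non-degenerate} if its time derivative spans the kernel of the Hessian. Let ${\cal A}_p$ be the set of $a_p\in H^1((0,\pi),\R)$ such that, for some $s^*$ and some $n\geq 1$, the functional $\Phi_{|V_n}$ of Case 1 has a non-degenerate critical point.

\begin{theorem}\label{thm:main} {\bf (Berti-Bolle)}
Assume {\rm (H)} and let $s\ge0$.
\\[1mm]
1) The set ${\cal A}_p$ is open in $H^1((0,\pi),\R)$. If $a_p\in{\cal A}_p$ and $s^*$ is a corresponding sign, there are $\s,\delta_0>0$, a $C^\infty$ curve $\widetilde u:[0,\delta_0)\to X_{\s,s}$ and a Cantor set ${\cal C}\subset[0,\delta_0)$ with
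\begin{equation}\label{meas}
\lim_{\xi\to0^+}\frac{{\rm meas}({\cal C}\cap(0,\xi))}{\xi}=1,
\end{equation}
such that
\begin{itemize}
\item[$(i)$] for $\delta\in{\cal C}$ and $\om=\sqrt{1+2s^*\delta^{p-1}}$, the function $\widetilde u(\delta)(\om t,x)$ is a classical $2\pi/\om$-periodic solution of (\ref{eq:main});
\item[$(ii)$] $\|\widetilde u(\delta)-\delta u_0\|_{\s,s}=O(\delta^2)$, where $u_0\in V\cap X_{\s,s}$, $u_0\neq0$.
\end{itemize}
Every $a_3\in H^1$ with $\la a_3\ra\ne0$ belongs to ${\cal A}_3$, with $s^*={\rm sign}\la a_3\ra$.
\\[1mm]
2) In Case 2 such a curve and such a Cantor set also exist, with $\om=\sqrt{1-2\delta^2}$.
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{BB} (we refer to the 2004 preprint), and ${\cal A}_p$ is the set constructed in subsection 5.1 there. The proof below uses only textbook results.
\end{remark}

\noindent
{\Large{\bf Sketch of the proof.}}
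Rescaling the period to $2\pi$ and writing the solution as $\delta u$, we have to solve
\begin{equation}\label{eq:resc}
L_\om u=\delta^{p-1}g(\delta,x,u),\qquad L_\om:=-\om^2\partial_{tt}+\partial_{xx},\qquad g:=\sum_{k\ge p}\delta^{k-p}a_ku^k .
\end{equation}
Let $u=v+\delta^{p-1}w$ with $v\in V$ and $w\in W:=\ker\Pi_V$. On $V$ we have $L_\om=-\e\Delta$, where $\Delta:=\partial_{tt}+\partial_{xx}$. Hence, for $\delta\neq0$, (\ref{eq:resc}) is the system
$$
(Q)\quad v=K(\delta,v,w),\qquad\qquad (P)\quad L_\om w=\Pi_Wg(\delta,x,u),
$$
where $K:=\e^{-1}\delta^{p-1}(-\Delta)^{-1}\Pi_Vg$. Explicitly,
\begin{equation}\label{defK}
K=\begin{cases}
s^*(-\Delta)^{-1}\Pi_V\,g(\delta,x,u)&\text{in Case 1,}\\[1mm]
-(-\Delta)^{-1}\Pi_V\big(2a_2vw+\delta a_2w^2+\sum_{k\ge4}\delta^{k-3}a_ku^k\big)&\text{in Case 2,}
\end{cases}
\end{equation}
which makes sense at $\delta=0$ too. In Case 2 we used $\Pi_Vv^2=0$, a consequence of the symmetry $v(t+\pi,\pi-x)=-v(t,x)$ of all elements of $V$. Now define
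$$
M(\delta,u):=\la\partial_ug\ra,\qquad N(\delta,u):=g-Mu,\qquad b(\delta,u):=\partial_ug-M .
$$
Equation $(P)$ becomes
$$
(L_\om-\mu)w=\Pi_WN(\delta,u),\qquad \mu=\delta^{p-1}M(\delta,u),
$$
and we regard the number $\mu$ as a free parameter until the end. Since $g$ does not depend explicitly on time,
\begin{equation}\label{chain}
\partial_tN(\delta,u)=b\,u_t,\qquad \la b\ra=0 .
\end{equation}

The inverse of $L_\om-\mu$ on $W$ will be written $R+\Theta S\Theta$. Here $\Theta$ is a cut-off to the ``singular'' sites, $R$ gains $1/2$ of a time derivative, and $S$ loses $1/8$. Singular sites are far apart, and therefore $\Theta b\Theta$ {\it gains} $1/4$ of a derivative whenever $\la b\ra=0$ (section \ref{sec:div}). We look for $w=y+\Theta z$ with
$$
y=RN,\qquad z=S\Theta N,
$$
asking for $5/4$ time derivatives of $v$ and $y$, but only one of $z$. Then $N$ has one derivative, which is enough for the equation for $y$. By (\ref{chain}), $\Theta N$ has $5/4$ derivatives, which is enough for the equation for $z$. No regularity is lost. Consequently $(Q)$ can be solved by the same contraction (section \ref{sec:fix}), starting from a non-degenerate critical point of $\Phi$ (section \ref{sec:zero}). In section \ref{sec:end} we determine $\mu$, estimate the measure of ${\cal C}$, and find non-degenerate critical points for cubic and quadratic $f$.

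Several ingredients are borrowed. From \cite{BB} come the splitting into $(Q)$ and $(P)$, the expansion in time only, the correction of the divisors by the mean value $M$, the arithmetic behind Lemma \ref{lem:sep} and, with \cite{BB1}, the limit $n\to\infty$ of section \ref{sec:end}. The scaling of $w$ is as in \cite{BaB}. The separation of singular sites is central already in \cite{CW}. The parameter $\mu$ is a counterterm in the sense of \cite{Mo}, \cite{GMP}. Weights adapted to the linear operator, and the subtraction of a mean from the nonlinearity, are familiar from the Cauchy problem for periodic dispersive equations \cite{B93}. What we add is the use of (\ref{chain}), with two levels of regularity, to turn the whole problem into a contraction.
\\[3mm]
{\bf Notations:}
We write $[l]:=1+|l|$. In sections \ref{sec:zero}--\ref{sec:div} and in the construction of subsection \ref{sub:Ap}, $n$ is fixed and all functions have period $2\pi/n$ in time. For $\s,s\ge0$ let
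$$
|u|_{\s,s}:=\sum_le^{\s|l|}[l]^s\|u_l\|_{H^1},
$$
and let $Y_{\s,s}$ be the Banach space of real $u$ with $u_l\in H^1_0$ and $|u|_{\s,s}<\infty$. We use the same norm for coefficients, such as $b$, which do not vanish at $x=0,\pi$. Since $H^1(0,\pi)$ is an algebra and the weight is submultiplicative,
\begin{equation}\label{alg}
|uu'|_{\s,s}\le C|u|_{\s,s}|u'|_{\s,s}
\end{equation}
with an absolute constant. The functions $\sin(jx)$ are orthogonal in $H_0^1$, so a multiplier maps $Y_{\s,s}$ to $Y_{\s',s'}$ with norm at most $\sup_{l,j} e^{(\s'-\s)|l|}[l]^{s'-s}|m_{lj}|$. For $\s'<\s$, $Y_{\s,0}$ embeds in $Y_{\s',s}$ and in $X_{\s',s}$. Constants $C$ never depend on $\s$, $\delta$ or $\mu$.

\section{The $0^{th}$-order bifurcation equation}\label{sec:zero}

At $\delta=0$ the system $(Q)$-$(P)$ reduces to $w=L^{-1}(a_pv^p)$ and
$$
v=K_0(v):=K\big(0,v,L^{-1}(a_pv^p)\big).
$$
The map $K_0$ is a homogeneous polynomial, of degree $q=p$ in Case 1 and $q=3$ in Case 2, and $\nabla\Phi(v)=v-K_0(v)$. Since $V\subset L^\infty(\Omega)$, $K_0$ is smooth from $V_n$ to $V_n\cap H^2(\Omega)$. The latter space lies in $Y_{0,0}$ by the Cauchy-Schwarz inequality.

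We fix a non-degenerate critical point $\bar v$ of $\Phi_{|V_n}$, in either case, and put $\psi:=\bar v_t$. Note that $(\bar v,\psi)=0$. The first lemma is proved in the manner of \cite{FT}.

\begin{lemma}\label{lem:an} {\bf (Analyticity)}
There is $\bar\s>0$ such that $\bar v\in Y_{2\bar\s,0}$.
\end{lemma}

\begin{pf}
We have $\bar v=K_0(\bar v)\in Y_{0,0}$. For an integer $k\geq1$ let $\phi(\s):=\sum_le^{\s\min(|l|,k)}\|\bar v_l\|_{H^1}$. This weight is also submultiplicative, so (\ref{alg}) holds for it. As $(-\Delta)^{-1}\Pi_V$ gains two time derivatives,
$$
\phi'(\s)\le\sum_l|l|\,e^{\s\min(|l|,k)}\|K_0(\bar v)_l\|_{H^1}\le C\phi(\s)^q .
$$
Neither $C$ nor $\phi(0)$ depends on $k$. Thus $\phi\le2\phi(0)$ on an interval $[0,2\bar\s]$ independent of $k$, and we let $k\to\infty$.
\end{pf}

\begin{lemma}\label{lem:J0} {\bf (Invertibility)}
The operator $J_0h:=h-DK_0(\bar v)h+(h,\psi)\psi$ is invertible on $V_n\cap Y_{\s,5/4}$, and its inverse is bounded uniformly for $\s\in[0,\bar\s]$.
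\end{lemma}

\begin{pf}
By Lemma \ref{lem:an} and (\ref{alg}), $|(I-J_0)h|_{\s,2}\le C|h|_{\s,0}$. Since $V$ has at most one site for each $l$, $I-J_0$ is compact on $V_n\cap Y_{\s,5/4}$. Suppose $J_0h=0$. The Hessian $I-DK_0(\bar v)$ is symmetric with kernel $\R\psi$, so the scalar product with $\psi$ gives $(h,\psi)=0$. Then $h$ lies in that kernel, and $h=0$. By the Fredholm alternative $J_0$ is invertible for each $\s$. Finally, for any $k\ge1$,
$$
|h|_{\s,5/4}\le|J_0h|_{\s,5/4}+C|h|_{\s,0}
\le|J_0h|_{\s,5/4}+Ck^{-5/4}|h|_{\s,5/4}+Ce^{\bar\s k}|h|_{0,0}.
$$
The uniform bound follows on fixing $k$ large, because $|h|_{0,0}\le C|J_0h|_{0,5/4}$ by the case $\s=0$.
\end{pf}

\section{Solution of the ($Q$)-($P$) system with cut-offs}\label{sec:fix}

The parameter $\lambda:=(\delta,\mu)$ ranges in $|\delta|,|\mu|<1/16$; negative $\delta$ are allowed. In both cases
\begin{equation}\label{elem}
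\tfrac12\le\om\le2,\qquad \tfrac12|\e|\le|\om-1|\le2|\e|,\qquad |\delta|^{p-1}\le|\e|^{1/2}\le\tfrac14 .
\end{equation}
The symbol of $L_\om-\mu$ is $d_{lj}(\lambda):=\om^2l^2-j^2-\mu$.

\begin{definition} {\bf (Non-resonant parameters)}
${\cal D}$ is the set of $\lambda$ such that $|d_{lj}(\lambda)|\ge\frac12[l]^{-1/8}$ for all $l\in\Z$, $j\geq1$, $j\ne|l|$.
\end{definition}

Fix $\chi\in C^\infty(\R,[0,1])$, equal to $1$ on $[-1/4,1/4]$ and to $0$ outside $(-1/2,1/2)$, and set $\chi_{lj}(\delta):=\chi\big([l]^{1/2}(\om|l|-j)\big)$.

\begin{definition} {\bf (Singular and admissible sites)}
A site with $j\ne|l|$ is singular at $\delta$ if $\chi_{lj}(\delta)\ne0$. It is admissible if it is singular at some $\delta'$ with $(\delta',0)\in{\cal D}$.
\end{definition}

Admissibility does not depend on $\lambda$. We define multipliers $R$, $S$, $\Theta$, vanishing on the sites $j=|l|$, by
$$
R_{lj}:=\frac{1-\chi_{lj}^2}{d_{lj}},\qquad
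S_{lj}:=\frac{1-\chi([l]^{1/8}d_{lj})}{d_{lj}},\qquad
\Theta_{lj}:=\begin{cases}\chi_{lj}&\text{if $(l,j)$ is admissible,}\\0&\text{otherwise,}\end{cases}
$$
a fraction being $0$ when its numerator is $0$. If $(\delta,0)\in{\cal D}$ then $\Theta_{lj}=\chi_{lj}$, and if $(\delta,\mu)\in{\cal D}$ then $S_{lj}=1/d_{lj}$, for all $j\neq|l|$. Therefore
\begin{equation}\label{inverse}
(\delta,0),\,(\delta,\mu)\in{\cal D}\quad\Longrightarrow\quad(L_\om-\mu)(R+\Theta S\Theta)=\Pi_W .
\end{equation}

We shall use three properties. None of them requires $\lambda\in{\cal D}$.

\begin{itemize}
\item {\bf (P1) (Regularity)} Let $u,v,w$ range in a ball of $Y_{\s,s}$ of given radius, centered at $0$, and let $|\delta|$ be small. Then $N(\delta,u)$ and $b(\delta,u)$ are $C^\infty$ maps for the norm $|\ |_{\s,s}$, and $K(\delta,v,w)$ is $C^\infty$ with values in $Y_{\s,s+2}$. The range of $\delta$ and the bounds on these maps and their derivatives are independent of $\s$.
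\end{itemize}
This follows from (H), (\ref{defK}) and (\ref{alg}), the maps being convergent power series.

\begin{itemize}
\item {\bf (P2) (Bounds for the multipliers)} For $\s'<\s$ and any $s$, the operators $R,S,\Theta:Y_{\s,0}\to Y_{\s',s}$ are $C^\infty$ functions of $\lambda$, in operator norm. At $\lambda=0$, $\Theta=0$ and $R=L^{-1}$. Moreover $\Theta$ has norm at most $1$ on each $Y_{\s,s}$, and
\begin{gather}
|\Theta h|_{\s,0}\le C|\e|\,|h|_{\s,1},\qquad
|S\Theta h|_{\s,1}\le C|\e|^{1/8}|\Theta h|_{\s,5/4},\label{P2a}\\
|Rh|_{\s,3/2}\le C|h|_{\s,1},\qquad
|(R-L^{-1})h|_{\s,5/4}\le o(1)|h|_{\s,1},\label{P2b}
\end{gather}
where $o(1)\to0$ as $\lambda\to0$, uniformly in $\s$.
\end{itemize}
Indeed, if $\chi_{lj}\ne1$ then $|d_{lj}|\ge\frac14[l]^{-1/2}(\om|l|+j)-|\mu|\ge[l]^{1/2}/16$. If $S_{lj}\neq0$ then $|d_{lj}|\ge[l]^{-1/8}/4$. So the symbols are smooth in $\lambda$, and
$$
|R_{lj}|\le16[l]^{-1/2},\qquad |S_{lj}|\le4[l]^{1/8}.
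$$
The $\lambda$-derivatives of $d_{lj}$ and of $\om|l|-j$ are $O([l]^2)$ and do not involve $j$. Hence each derivative of the three symbols is bounded by a constant times a power of $[l]$, uniformly in $j$ and $\lambda$. This gives the smoothness of the operators. It also gives (\ref{P2b}), since
$$
[l]^{1/4}|R_{lj}(\lambda)-R_{lj}(0)|\le C\min\{[l]^{-1/4},\,|\lambda|\,[l]^C\}.
$$
At a singular site $\big|\om|l|-j\big|<1/2$ while $\big||l|-j\big|\ge1$. So $j$ is determined by $l$ and, by (\ref{elem}),
\begin{equation}\label{sing}
4|\e|\,|l|>1,\qquad j\ge[l]/4 .
\end{equation}
The first of these inequalities yields (\ref{P2a}), and shows that no site is singular at $\delta=0$.

\begin{itemize}
\item {\bf (P3) (Smoothing on the singular sites)} For every $b$ with $\la b\ra=0$,
$$
|\e|^{1/2}\,|\Theta(b\,\Theta h)|_{\s,1/4}\le C\,|b|_{\s,1}|h|_{\s,0}.
$$
\end{itemize}
The proof of (P3) is given in section \ref{sec:div}.

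\subsection{The contraction}

The unknown is $U=(v,y,z)$, in the space
$$
Z_\s:=(V_n\cap Y_{\s,5/4})\times(W\cap Y_{\s,5/4})\times(W\cap Y_{\s,1}),
$$
whose norm we denote by $|\ |_\s$. With $w:=y+\Theta z$ and $u:=v+\delta^{p-1}w$, let
\begin{equation}\label{defF}
F(\lambda,U):=\Big(K(\delta,v,w)-(v,\psi)\psi,\ \ RN(\delta,u),\ \ S\Theta N(\delta,u)\Big).
\end{equation}
The term $(v,\psi)\psi$ fixes the origin of time, and will vanish for the solutions we keep. At $\lambda=0$ we get the polynomial map
$$
F(0,U)=\big(K(0,v,y)-(v,\psi)\psi,\ L^{-1}(a_pv^p),\ 0\big),
$$
which has the fixed point $\bar U:=(\bar v,L^{-1}(a_p\bar v^p),0)\in Z_{\bar\s}$.

\begin{lemma}\label{lem:F} {\bf (No loss of derivatives)}
For small $\lambda$ and all $\s\in[0,\bar\s]$, $F(\lambda,\cdot)$ is a smooth map from the ball $|U-\bar U|_\s<1$ into $Z_\s$. As $\lambda\to0$ it tends to $F(0,\cdot)$ in the $C^1$ norm on this ball, uniformly in $\s$. As a map into $Z_{\s'}$, $\s'<\s$, $F$ is $C^\infty$ in $(\lambda,U)$.
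\end{lemma}

\begin{pf}
The last assertion follows from (P1) and (P2) by composition. We check the others for each component.

For the first, $K$ is smooth from $Y_{\s,0}$ to $Y_{\s,2}$ with bounded derivatives, and $\Theta:Y_{\s,1}\to Y_{\s,0}$ tends to $0$ by (\ref{P2a}).

For the second, $U\mapsto u-v$ is a linear map from $Z_\s$ to $Y_{\s,1}$ of norm $O(\delta)$. So $N(\delta,u)\to N(0,v)$ in $C^1$, with values in $Y_{\s,1}$, and we apply (\ref{P2b}).

For the third, (\ref{chain}) gives
\begin{equation}\label{key}
\partial_t\,\Theta N(\delta,u)=\Theta\big(b\,(v_t+\delta^{p-1}y_t)\big)+\delta^{p-1}\,\Theta(b\,\Theta z_t),\qquad b=b(\delta,u).
\end{equation}
The right hand side is bilinear in $(b,U)$. For $\la b\ra=0$ its norm in $Y_{\s,1/4}$ is at most $C|b|_{\s,1}|U|_\s$: use (\ref{alg}) for the first term, and (P3) with $|\delta|^{p-1}\le|\e|^{1/2}$ for the second. By (P1), $U\mapsto b(\delta,u)$ is smooth and bounded in $C^1$, with values in the functions of zero mean normed by $|\ |_{\s,1}$. Since $\Theta$ vanishes at $l=0$, it follows that $U\mapsto\Theta N$ is smooth and bounded in $C^1$ with values in $Y_{\s,5/4}$, uniformly in $\delta$ and $\s$. By (\ref{P2a}), $U\mapsto S\Theta N\in Y_{\s,1}$ is $O(|\e|^{1/8})$ in $C^1$.
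\end{pf}

\begin{proposition}\label{prop:fix} {\bf (Fixed point)}
For all small $\lambda$, $F(\lambda,\cdot)$ has a fixed point $U(\lambda)\in Z_{\bar\s}$, with $U(0)=\bar U$. The map $\lambda\mapsto U(\lambda)$ is $C^\infty$ in $Z_\s$ for every $\s<\bar\s$.
\end{proposition}

\begin{pf}
{\sc Step 1: existence.}
Let $J:=I-D_UF(0,\bar U)$. Eliminating $y$, the equation $J(v,y,z)=(v',y',z')$ reads
$$
J_0v=v'+D_wK[y'],\qquad y=y'+pL^{-1}(a_p\bar v^{p-1}v),\qquad z=z',
$$
with $D_wK$ taken at $(0,\bar v,L^{-1}(a_p\bar v^p))$. By Lemma \ref{lem:J0}, $J^{-1}$ is bounded on $Z_\s$ uniformly in $\s\in[0,\bar\s]$. The map
$$
T(\lambda,U):=U-J^{-1}\big(U-F(\lambda,U)\big)
$$
has the same fixed points as $F$, and $D_UT=J^{-1}\big(D_UF(\lambda,U)-D_UF(0,\bar U)\big)$. By Lemma \ref{lem:F} we can choose $r\in(0,1)$, and then a neighborhood of $\lambda=0$, so that for all $\s\in[0,\bar\s]$
$$
\|D_UT(\lambda,U)\|_{{\cal L}(Z_\s)}\le\tfrac12\quad\text{if }|U-\bar U|_\s\le r,\qquad |T(\lambda,\bar U)-\bar U|_\s\le r/4 .
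$$
The Contraction Mapping Theorem in $Z_{\bar\s}$ gives $U(\lambda)$, with $|U(\lambda)-\bar U|_{\bar\s}\le r/2$.

{\sc Step 2: smoothness.}
This is the usual argument for contractions on a scale of spaces, compare \cite{VG}. Let $A(\lambda):=D_UT(\lambda,U(\lambda))$ and $B:=(I-A)^{-1}$, which has norm at most $2$ on every $Z_\s$. Fix $\lambda$. For $\s<\bar\s$,
$$
|U(\lambda')-U(\lambda)|_\s\le2\,|T(\lambda',U(\lambda))-T(\lambda,U(\lambda))|_\s=O(|\lambda'-\lambda|).
$$
Taylor's formula for $T$, as a map from $Z_\s$ to $Z_{\s'}$ with $\s'<\s$, then gives
$$
(I-A(\lambda))\big(U(\lambda')-U(\lambda)\big)=D_\lambda T(\lambda,U(\lambda))[\lambda'-\lambda]+o(|\lambda'-\lambda|)\quad\text{in }Z_{\s'}.
$$
So $U$ is differentiable in each $Z_\s$, $\s<\bar\s$, and
\begin{equation}\label{DU}
DU(\lambda)=B(\lambda)\,D_\lambda T(\lambda,U(\lambda)).
\end{equation}
Call a family of operators {\it $C^k$ with loss} if it is $C^k$ in ${\cal L}(Z_\s,Z_{\s'})$ for all $\s'<\s<\bar\s$. Products of such families are $C^k$ with loss, as one sees by inserting an intermediate space. Suppose that $U$ is $C^k$ in each $Z_\s$, $\s<\bar\s$; we know this for $k=0$. Then so is $D_\lambda T(\lambda,U(\lambda))$, and $A$ is $C^k$ with loss. The identity
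$$
B(\lambda')-B(\lambda)=B(\lambda')\big(A(\lambda')-A(\lambda)\big)B(\lambda)
$$
shows that $B$ is continuous with loss and, if $k\ge1$, that $\partial_\lambda B=B(\partial_\lambda A)B$. By repeated use of this formula, $B$ is $C^k$ with loss. By (\ref{DU}), $U$ is $C^{k+1}$ in each $Z_\s$, $\s<\bar\s$.
\end{pf}

\section{Analysis of the small divisors: proof of (P3)}\label{sec:div}

\begin{lemma}\label{lem:sep} {\bf (Separation)}
If $\Theta_{lj}\Theta_{l'j'}\ne0$ and $l\ne l'$, then $|\e|^{1/2}[l]^{1/4}\le C|l-l'|$.
\end{lemma}

\begin{pf}
Let $q:=|l-l'|$. We may assume $q\le|l|/2$, the claim being obvious otherwise. Then $l$ and $l'$ have the same sign, and $[l']\ge[l]/2$. Both sites are singular at $\delta$, so by subtraction there is an integer $m=\pm(j-j')$ with
$$
|\om q-m|\le\tfrac12[l]^{-1/2}+\tfrac12[l']^{-1/2}\le\tfrac32[l]^{-1/2}.
$$

{\sc First case}: $m=q$. Then $|\e|/2\le|\om-1|q\le\frac32[l]^{-1/2}$, so $|\e|[l]^{1/2}\le3$.

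{\sc Second case}: $m\ne q$. The site $(l,j)$ is also singular at some $\delta'$ with $(\delta',0)\in{\cal D}$. For $\om':=\om(\delta')$ we have $|\om-\om'|\,|l|\le[l]^{-1/2}$, whence $|\om'q-m|\le2[l]^{-1/2}$. On the other hand, either $|\om'q-m|\ge1/2$, or $1\le m\le3q$ and
$$
|\om'q-m|=\frac{|d_{qm}(\delta',0)|}{\om'q+m}\ge\frac{[q]^{-1/8}}{10q}\ge\frac1{20q^2}.
$$
In either event $[l]^{1/2}\le40q^2$.
\end{pf}

\noindent
{\sc Proof of (P3).}
On the $l$-th time Fourier coefficient, $\Theta$ acts as an operator $\Theta_l$ on $H^1_0$. This operator is either $0$, or $\Theta_{lj}$ times the projector on a single function $\sin(jx)$, with $j\ge[l]/4$ by (\ref{sing}). We claim that
\begin{equation}\label{block}
|\e|^{1/2}[l]^{1/4}\,\|\Theta_l(b_{l-l'}\Theta_{l'}h_{l'})\|_{H^1}\le C\,[l-l']\,\|b_{l-l'}\|_{H^1}\|h_{l'}\|_{H^1}.
\end{equation}
For $l\ne l'$ this follows from Lemma \ref{lem:sep}. For $l=l'$, the operator $\Theta_lb_0\Theta_l$ equals $\Theta_l^2$ times the number
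$$
\frac2\pi\int_0^\pi b_0\sin^2(jx)\,dx=-\frac1\pi\int_0^\pi b_0\cos(2jx)\,dx=\frac1{2\pi j}\int_0^\pi b_0'\sin(2jx)\,dx,
$$
where we used $\int_0^\pi b_0=\pi\la b\ra=0$. This number is $O(\|b_0\|_{H^1}/[l])$, which proves (\ref{block}). Now multiply (\ref{block}) by $e^{\s|l|}\le e^{\s|l-l'|}e^{\s|l'|}$ and sum over $l$ and $l'$.
\hfill\rule{2mm}{2mm}

\section{Solution of the wave equation}\label{sec:end}

\subsection{The Cantor set and the set ${\cal A}_p$}\label{sub:Ap}

We continue to treat both cases. Let $u(\delta,\mu)=v+\delta^{p-1}(y+\Theta z)$ be built from the fixed point $U(\delta,\mu)$. By Proposition \ref{prop:fix} and (P2), it is a $C^\infty$ function of $(\delta,\mu)$ in $Y_{\s,0}$, for all $\s<\bar\s$. By the Implicit Function Theorem the scalar equation
$$
\mu=\delta^{p-1}M(\delta,u(\delta,\mu))
$$
has a $C^\infty$ solution $\mu(\delta)$ for $|\delta|\le\delta_0$, with $\mu(0)=0$. From now on $u$, $v$, $w$ are evaluated at $(\delta,\mu(\delta))$. Since $v_t=\psi$ at $\delta=0$, we may take $\delta_0$ so small that $(\psi,v_t)>0$. The curve
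$$
\widetilde u(\delta):=\delta\,u(\delta,\mu(\delta))
$$
is $C^\infty$ in $X_{\bar\s/2,s}$ and satisfies conclusion $(ii)$ of Theorem \ref{thm:main} with $u_0=\bar v$. Let
$$
{\cal C}:=\{\delta\in[0,\delta_0/2]\ |\ (\delta,0)\in{\cal D},\ (\delta,\mu(\delta))\in{\cal D}\}.
$$

\begin{lemma} {\bf (Removal of the cut-offs)}
For $\delta\in{\cal C}$, $\widetilde u(\delta)(\om t,x)$ is a classical solution of (\ref{eq:main}).
\end{lemma}

\begin{pf}
We may assume $\delta>0$. By (\ref{defF}), $w=(R+\Theta S\Theta)N$. So (\ref{inverse}) gives
$$
(L_\om-\mu)w=\Pi_WN=\Pi_Wg-\delta^{p-1}Mw=\Pi_Wg-\mu w,
$$
which is $(P)$. By the first component of (\ref{defF}),
$$
L_\om u-\delta^{p-1}g(\delta,x,u)=-\e\Delta(v-K)=\e\,(v,\psi)\,\Delta\psi .
$$
As in the classical proof of the Lyapunov center theorem, we multiply by $u_t$ and average over $\Omega$. On the left we obtain the average of the time derivative of an energy, which is zero. Thus $(v,\psi)(\psi,v_t)=0$, so $(v,\psi)=0$ and $u$ solves (\ref{eq:resc}). Finally $u$ and $u_{xx}=\om^2u_{tt}+\delta^{p-1}g$ are analytic in $t$ with values in $H^1(0,\pi)$. Hence $u$ is analytic in $t$ with values in $H^3(0,\pi)\subset C^2([0,\pi])$.
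\end{pf}

\begin{proposition} {\bf (Measure estimate)}
The set ${\cal C}$ satisfies (\ref{meas}).
\end{proposition}

\begin{pf}
Write $|\e|=\delta^\alpha$, $\alpha\geq1$, and let $\nu(\delta)$ be either $0$ or $\mu(\delta)$. Take $\xi$ small, and suppose that $|d_{lj}(\delta,\nu(\delta))|<\frac12[l]^{-1/8}$ for some $\delta\in[\xi/2,\xi]$, $l\ge0$, $j\neq l$. Then
$$
|l-j|(l+1)\le|l^2-j^2|<2\xi^\alpha l^2+1,\qquad\text{so that}\qquad1\le|l-j|<2\xi^\alpha l .
$$
Hence $l>\xi^{-\alpha}/2$, and at most $4\xi^\alpha l$ values of $j$ occur for each $l$. For such $l$ the quantity $\xi^{\alpha-1}l^2$ is large, so on $[\xi/2,\xi]$
$$
\Big|\frac{d}{d\delta}\,d_{lj}(\delta,\nu(\delta))\Big|\ge2\alpha(\xi/2)^{\alpha-1}l^2-\max|\nu'|\ge C^{-1}\xi^{\alpha-1}l^2 .
$$
Therefore
$$
{\rm meas}\big([\xi/2,\xi]\setminus{\cal C}\big)\le C\sum_{l>\xi^{-\alpha}/2}\xi^\alpha l\,\frac{l^{-1/8}}{\xi^{\alpha-1}l^2}\le C\xi^{1+\alpha/8}.
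$$
Adding these bounds for $\xi,\xi/2,\xi/4,\dots$ gives (\ref{meas}).
\end{pf}

The set ${\cal C}$ is compact. It has no interior, because it omits every $\delta>0$ with $\om(\delta)$ rational. Discarding a countable subset makes it perfect, hence a Cantor set. We have proved that {\it in both cases, the curve and the Cantor set of Theorem \ref{thm:main} exist as soon as some $\Phi_{|V_n}$ has a non-degenerate critical point.}

In Case 1, $\Phi$ depends continuously on $a_p\in H^1$, in the $C^2$ norm on bounded sets. So ${\cal A}_p$ is open by Lemma \ref{lem:pers} in the Appendix. It remains to find non-degenerate critical points in the two explicit cases.

\subsection{Case $f(x,u)=a_3(x)u^3+O(u^4)$}\label{sub:3}

Give $E$ the norm $\la\dot\eta^2\ra^{1/2}$. Let $\eta$ be in the unit ball of $E$ and $v:={\cal H}_n\eta$, so that $(v,v)=4n^2\la\dot\eta^2\ra$. The time average of $v^k$ is $m_k(nx)$, where
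$$
m_k(x):=\frac1{2\pi}\int_\T\big(\eta(t+2x)-\eta(t)\big)^kdt
$$
is $\pi$-periodic and uniformly bounded, and
$$
\la m_2\ra=2\la\eta^2\ra,\qquad \la m_4\ra=2G(\eta),\qquad G(\eta):=\la\eta^4\ra+3\la\eta^2\ra^2 .
$$
The function $m_k(nx)-\la m_k\ra$ has a primitive which is $O(1/n)$ and vanishes at $0$ and $\pi$. Thus
\begin{equation}\label{aver}
m_k(nx)=\la m_k\ra+O(1/n)\qquad\text{in the dual of }H^1(0,\pi).
\end{equation}
Take $s^*={\rm sign}\la a_3\ra$ and $c:=|\la a_3\ra|/2$. By (\ref{aver}),
\begin{equation}\label{Gn}
\Phi({\cal H}_n\eta)=2n^2\la\dot\eta^2\ra-c\,G_n(\eta),
\end{equation}
where $G_n$ is a quartic form with $G_n-G=O(1/n)$ on the unit ball. By polarization $G_n\to G$ in $C^2$ on bounded sets, and in this topology
\begin{equation}\label{limit}
\frac{c}{4n^4}\,\Phi\Big(\frac n{\sqrt c}\,{\cal H}_n\eta\Big)=\frac12\la\dot\eta^2\ra-\frac14G_n(\eta)\ \longrightarrow\ \Psi(\eta):=\frac12\la\dot\eta^2\ra-\frac14G(\eta).
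\end{equation}
By Lemma \ref{lem:pers}, the next lemma implies $a_3\in{\cal A}_3$ and finishes part 1) of Theorem \ref{thm:main}. Its statement is known, see \cite{BP}, \cite{BCP}. We prove it by counting dimensions, without solving the equation.

\begin{lemma} {\bf (Non-degeneracy)}
$\Psi$ has a non-degenerate critical point in $E$.
\end{lemma}

\begin{pf}
$G$ is weakly continuous on the unit ball of $E$, so it attains its maximum $G_*$ there, at a unit vector $\eta_*$. We have $G_*\ge G(\sqrt2\cos t)=9/2$ and $\nabla G(\eta_*)=4G_*\eta_*$. Hence $\eta:=G_*^{-1/2}\eta_*$ is a critical point of $\Psi$, with $G(\eta)=\la\dot\eta^2\ra\le2/9$. The Hessian is
$$
\Psi''(\eta)[h,h]=\la\dot h^2\ra-3\la\eta^2h^2\ra-3\la\eta^2\ra\la h^2\ra-6\la\eta h\ra^2 .
$$
Let $E'\subset E$ be the subspace of codimension two orthogonal to $\cos t$ and $\sin t$. Fourier series and the Cauchy-Schwarz inequality give, for $h\in E'$,
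$$
\max\eta^2\le\frac{\pi^2}3\la\dot\eta^2\ra,\qquad \la\eta^2\ra\le\la\dot\eta^2\ra,\qquad
\la\eta h\ra^2\le\frac14\la\dot\eta^2\ra\la h^2\ra,\qquad \la\dot h^2\ra\ge4\la h^2\ra .
$$
So, on $E'$,
$$
\Psi''(\eta)[h,h]\ge\Big(4-\frac29\Big(\pi^2+3+\frac32\Big)\Big)\la h^2\ra\ge\frac12\la h^2\ra .
$$
Moreover $\Psi''(\eta)[\eta,\eta]=-2\la\dot\eta^2\ra<0$. The Hessian is therefore non-positive on $\R\eta\oplus\ker\Psi''(\eta)$. This space meets $E'$ only at $0$, so its dimension is at most two. Hence the kernel, which contains $\dot\eta$, equals $\R\dot\eta$.
\end{pf}

\subsection{Case $f(x,u)=a_2u^2+O(u^4)$}

With $v={\cal H}_n\eta$ as above, we split $\la v^2L^{-1}v^2\ra$ according to the time frequency $l\in n\Z$. The terms $l\ne0$ contribute $O(1/n)$, since $|l^2-j^2|\ge n$ for $j\ne|l|$. For $l=0$, $L^{-1}$ is the Dirichlet inverse of $\partial_{xx}$. It is bounded from $H^{-1}$ to $H_0^1$, and $L^{-1}1=x(x-\pi)/2$ has mean $-\pi^2/12$. By (\ref{aver}),
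$$
\la v^2L^{-1}v^2\ra=-\frac{\pi^2}{12}\la m_2\ra^2+O(1/n)=-\frac{\pi^2}3\la\eta^2\ra^2+O(1/n).
$$
So (\ref{Gn}) and (\ref{limit}) hold in Case 2, with $c:=\pi^2a_2^2/6$ and $G(\eta):=\la\eta^2\ra^2$. The new limit $\Psi$ has the critical point $\eta=\sqrt2\cos t$. Its Hessian $\la\dot h^2\ra-\la h^2\ra-2\la\eta h\ra^2$ is diagonal in the trigonometric basis and has kernel $\R\sin t$. By Lemma \ref{lem:pers}, $\Phi_{|V_n}$ has a non-degenerate critical point for large $n$. This proves part 2) of Theorem \ref{thm:main}.

\section{Appendix}

Here $(\ ,\ )$ is the scalar product of $E$. Let ${\cal F}$ be the class of translation invariant $C^2$ functionals $\Psi$ on $E$ for which $\eta\mapsto\eta-\nabla\Psi(\eta)$ is a $C^1$ map into $H^2(\T)$. It contains the two limit functionals of section \ref{sec:end}. By section \ref{sec:zero} it also contains $\eta\mapsto(2n\beta)^{-2}\Phi(\beta{\cal H}_n\eta)$ for every $\beta>0$.

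\begin{lemma}\label{lem:pers} {\bf (Persistence)}
Let $\bar\eta$ be a non-degenerate critical point of $\Psi\in{\cal F}$. Every $\widetilde\Psi\in{\cal F}$ which is close enough to $\Psi$ in $C^2$, on a given neighborhood of $\bar\eta$, has a non-degenerate critical point.
\end{lemma}

\begin{pf}
Choose a trigonometric polynomial $\zeta\in E$ with $(\zeta,\dot{\bar\eta})\ne0$. The operator $\Psi''(\bar\eta)+(\,\cdot\,,\zeta)\zeta$ is a compact perturbation of the identity. If it annihilates $h$, the scalar product with $\dot{\bar\eta}$ gives $(h,\zeta)=0$; then $h\in\R\dot{\bar\eta}$, and so $h=0$. It is therefore invertible. By the Implicit Function Theorem the equation
$$
\nabla\widetilde\Psi(\eta)+(\eta-\bar\eta,\zeta)\zeta=0
$$
has a solution $\eta$ close to $\bar\eta$, at which $\widetilde\Psi''(\eta)+(\,\cdot\,,\zeta)\zeta$ is invertible. The equation shows that $\eta\in H^2$, so $(\nabla\widetilde\Psi(\eta),\dot\eta)=0$ by translation invariance. Since $(\zeta,\dot\eta)=-(\dot\zeta,\eta)$ is close to $(\zeta,\dot{\bar\eta})\ne0$, we get $(\eta-\bar\eta,\zeta)=0$. Thus $\eta$ is a critical point of $\widetilde\Psi$. The kernel of $\widetilde\Psi''(\eta)$ contains $\dot\eta\neq0$. Its dimension is at most one, because a rank one perturbation of $\widetilde\Psi''(\eta)$ is invertible.
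\end{pf}

\end{document}
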